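# Torsional Riemann curvature and the couplings at all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that T-duality on a circle brings the tree-level NS-NS couplings of the bosonic and type II strings, at every order in $\alpha'$, to a scheme containing only the torsion $H$, the torsional Riemann curvature $\mathcal R$ and its covariant derivatives. In this scheme the couplings linear in $\mathcal R$ are fixed by those without $\mathcal R$. The WZW central charge then determines both: they vanish in type II theory and have a closed form in the bosonic theory. This determination is exact through order $\alpha'^{10}$. At higher orders it holds up to terms generated by contractions of $H$ that vanish on every semisimple Lie algebra. Our formula reproduces two published coefficients of $H^6$.

## 1 Introduction

At low energies, the bosonic string and the NS-NS sector of the type II string describe a metric, a two-form and a dilaton. Up to an overall constant, their tree-level action is
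$$
S=\int d^Dx\sqrt{-G}\,e^{-2\Phi}\Big(R+4(\nabla\Phi)^2-\tfrac1{12}H^2+\sum_{n\ge1}\alpha'^nL_n\Big).\tag{1}
$$
Here $L_n$ is a covariant scalar with $2n+2$ derivatives, even in $H=dB$, with coefficients independent of $D$. We keep $D$ arbitrary, omit the central charge deficit and discard total derivatives. The torus reduction of (1) has $O(d,d)$ symmetry at all orders [1, 2].

Four-point amplitudes suggested long ago that $H$ enters as a torsion [3], through the curvature
$$
\mathcal R_{abcd}=R_{abcd}-\nabla_{[a}H_{b]cd}+\tfrac12H_{a[c}{}^eH_{d]be}.\tag{2}
$$
Five-point amplitudes show that explicit factors of $H$ are needed as well [4]. Garousi obtained the couplings at orders $\alpha'^2$ and $\alpha'^3$ from T-duality [5, 6] and removed the dilaton from the latter [7]. He then showed by computer algebra [8] that the structures $\mathcal R^3$, $H^2\mathcal R^2$, $H^6$ suffice at order $\alpha'^2$ in the bosonic theory, and that $\mathcal R^4$, $H^2\mathcal R^3$ suffice at order $\alpha'^3$ in type II theory. Wulff found shorter expressions [9, 10], and the $\alpha'$-bootstrap has produced the couplings without zeta values through order $\alpha'^3$ [11]. As far as we know, no such form of the full action has been established beyond $\alpha'^3$.

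It is also known that group manifolds, where $\mathcal R=0$, are conformal to all orders in a special sigma-model scheme [12, 13, 14]. This does not by itself determine the off-shell couplings, since a term linear in $\mathcal R$ can vanish, together with its first variation, on every group manifold.

In this paper we extend the torsional form of [8] to all orders, using two standard properties of (1).

**(T)** Reduce on a circle with $ds^2=g+e^{2\sigma}(dy+A)^2$, $B_{ay}=C_a$ and $\Phi=\phi+\sigma/2$. After a redefinition $\psi\to\tilde\psi=\psi+O(\alpha')$ of the reduced fields, the action is invariant under the Buscher map $\tau_0$: $\sigma\to-\sigma$, $A\leftrightarrow C$. The redefinition is local, covariant, independent of $D$ and built from field strengths. It commutes with rescalings and the reflection of $y$.

This is equivalent to invariance under corrected Buscher rules $\tau$, as used in [5, 6]. Indeed, $\tau(\tau^2)^{-1/2}$ is an involution, and for an involution $\tau$ the formal series $(\tau_0\tau)^{1/2}$ conjugates $\tau$ to $\tau_0$.

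**(W)** Consider a product of WZW models on simple groups, with dimensions $d_i$, dual Coxeter numbers $h_i$ and levels $k_i$ of either sign. Its central charge falls short of the flat value by [15]
$$
\delta c=\sum_i\frac{d_ih_i}{k_i+h_i}\quad\text{(bosonic)},\qquad \delta c=\sum_i\frac{d_ih_i}{k_i}\quad\text{(type II)}.\tag{3}
$$
If $\delta c=0$, the WZW flux with a constant dilaton and a suitable bi-invariant metric solves the equations of (1), as a series in $1/k_i$.

To state the results, let $K_{ab}=H_{acd}H_b{}^{cd}$ and let $D_a$ be the torsional derivative. Let $\mathcal N_p$ be the span of complete contractions of $H$'s with at least $p$ factors $D^k\mathcal R$, in which no factor has two of its own indices contracted. Thus $\mathcal N_p$ contains no dilaton and no Ricci or scalar curvature.

We view a contraction of $H$'s as a trivalent graph. Given such a contraction $V$, choose in each connected component, with $v$ vertices, two $H$'s sharing exactly one index. Let $V^{\mathcal R}$ be the sum over components of the result of replacing
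$$
H_{abe}H_{cd}{}^e\ \longrightarrow\ \tfrac{3v}{2}\,(\mathcal R_{abcd}+\mathcal R_{cdab}).\tag{4}
$$

**Result A.** *Property (T) implies that, through any given order, there is a scheme in which*
$$
L_n=V_n+V_n^{\mathcal R}+Q_n,\qquad Q_n\in\mathcal N_2,\tag{5}
$$
*where $V_n$ is a combination of contractions of $2n+2$ tensors $H$ with no factor $H^2$.*

**Result B.** *If (W) also holds, then*
$$
V_n=\tfrac16\big(-\tfrac14\big)^n\,\mathrm{tr}K^{n+1}+\nu_n\quad\text{(bosonic)},\qquad V_n=\nu_n\quad\text{(type II)},\tag{6}
$$
*where $\nu_n$ vanishes on every semisimple Lie algebra. For $n\le10$ one can take $\nu_n=0$.*

The paper is organized as follows. Section 2 removes the dilaton and the Ricci curvature. Section 3 fixes the couplings with one curvature and completes the proof of A. Section 4 proves B and compares it with the literature. Section 5 discusses what remains open.

## 2 Couplings with the dilaton and the Ricci curvature

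Define
$$
h_{abcd}=H_{abe}H_{cd}{}^e,\qquad J_{abcd}=3h_{a[bcd]},\qquad W_{abcd}=R_{abcd}-\tfrac14h_{abcd}.
$$
The four-form $J$ is the Jacobiator of $H$. The Bianchi identities give
$$
\tfrac12(\mathcal R_{abcd}+\mathcal R_{cdab})=W_{abcd}+\tfrac14J_{abcd},\qquad J_{abcd}=-12W_{a[bcd]},\qquad 3\mathcal R_{a[bcd]}=\tfrac12J_{abcd}-\nabla_aH_{bcd}.\tag{7}
$$
Hence $W$ and $\nabla H$ are combinations of index permutations of $\mathcal R$, and conversely. Exchanging $\nabla$ for $D$ creates no self-contraction. We may therefore describe $\mathcal N_p$ using $\nabla^kW$ and $\nabla^{k+1}H$ as the curvature factors. In particular, $\mathcal N_0$ consists of the contractions of $\nabla^kR$ and $\nabla^kH$ without self-contractions.

From now on $\int$ includes the measure of (1). We write $\hat\nabla^a=\nabla^a-2\nabla^a\Phi$ and $\hat\Box=\hat\nabla^a\nabla_a$. The leading equations of motion are
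$$
E_{ab}\equiv R_{ab}-\tfrac14K_{ab}+2\nabla_a\nabla_b\Phi=0,\qquad\hat\nabla^aH_{abc}=0,\qquad\hat\Box\Phi=-\tfrac1{12}H^2.\tag{8}
$$
Terms in $L_n$ proportional to (8) can be removed without changing the lower orders. We also use the usual formal solvability of (8): linearized solutions extend to formal solutions, and these extend to solutions of the corrected equations.

Call $\nabla^kR$, $\nabla^kH$ and $\nabla^{k+1}\Phi$ *factors*. We need two facts about them.

First, on shell every monomial is a sum of monomials without self-contractions and with at least as many factors. Commuting derivatives only adds terms with more factors. Up to such terms, the Bianchi identities turn any self-contraction into a derivative of $R_{ab}$, $\nabla^aH_{abc}$ or $\Box\Phi$, which (8) eliminates. The process ends because there are at most $2n+2$ factors.

Second, let $\Delta$ be a local scalar with at least two derivatives.

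**(I)** *If $\hat\Box\Delta$ can be written on shell with at least $m$ factors in each term, so can $\Delta$. If $\hat\Box\Delta$ vanishes on shell, so does $\Delta$.*

To see this, suppose $\Delta\ne0$ on shell, and write it so that its least number $M$ of factors is as large as possible. The first fact gives $M\ge2$. The $M$-factor part is nonzero on linearized solutions, since otherwise (8) would raise $M$. The linearized field strengths and their derivatives at a point are spanned by those of plane waves with complex null momenta. This part is therefore nonzero on $M$ plane waves with generic momenta, and $\Box$ multiplies it by $-(k_1+\dots+k_M)^2\neq0$. So $\hat\Box\Delta$ starts exactly at order $M$ in the weak-field expansion, which proves (I).

Now suppose $L_1,\dots,L_{n-1}\in\mathcal N_0$. Remove the self-contractions from $L_n$ and write $L_n=\sum_jL^{(j)}$, where $j$ counts dilaton factors. Suppose every monomial with $j\ge1$ has at least $m$ factors. That T-duality links the dilaton to the Ricci tensor was observed at the linear level in [16]. We need a nonlinear version of this link.

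Reduce on the circle with $A=C=0$, and denote the base fields by $\chi$. Components of a factor with a $y$ index are $O(\sigma)$. Each contraction joins two different factors, so those running over $y$ contribute $O(\sigma^2)$. The only term linear in $\sigma$ thus comes from $\Phi=\phi+\sigma/2$:
$$
S(\chi,\sigma)=S(\chi)-\int(\nabla\sigma)^2+\tfrac12\alpha'^n\int L_n'[\sigma]+\cdots.\tag{9}
$$
Here $L_n'[\rho]$ is the variation of $L_n$ under $\nabla\Phi\to\nabla\Phi+\nabla\rho$. The omitted terms are either $O(\alpha'^{n+1})$, or $O(\alpha')$ and at least quadratic in $\sigma$.

By (T), the action is even in $\tilde\sigma$, so it is stationary under variations of $\tilde\sigma$ at $\tilde\sigma=0$. In the original variables this locus is $\sigma=\Delta(\chi)$, with $\Delta=O(\alpha')$ a local scalar. The variation is $\delta\sigma=\rho$, $\delta\chi=\zeta(\chi;\nabla\rho)$, with $\zeta=O(\alpha')$. Therefore
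$$
\delta_\sigma S(\chi,\Delta)[\rho]+\delta_\chi S(\chi,\Delta)[\zeta]=0.\tag{10}
$$

Suppose that, for some $k\le n$, $\Delta=\alpha'^k\Delta_k+O(\alpha'^{k+1})$ modulo the full equations $\delta S(\chi)/\delta\chi$. This is true for $k=1$. Inserting (9) into (10) gives
$$
\int\Big(\tfrac12\alpha'^nL_n'[\rho]+2\alpha'^k\rho\,\hat\Box\Delta_k\Big)+\int\frac{\delta S}{\delta\chi}\cdot\zeta'(\chi;\nabla\rho)=O(\alpha'^{k+1}),\tag{11}
$$
where $\zeta'=O(\alpha')$ is local and involves $\rho$ only through its derivatives.

For $k<n$, evaluating (11) on solutions gives $\hat\Box\Delta_k=0$ on shell. By (I), $\Delta_k$ vanishes on shell, and we can increase $k$. At $k=n$, (11) expresses $\hat\Box\Delta_n$ on shell through the Euler derivative of $L_n'[\rho]$, whose terms have at least $m-1$ factors. By (I), we can take $\Delta_n$ to have at least $m-1$ factors as well.

Equation (11) holds off shell, for arbitrary $\rho$ and in every dimension. We may therefore set $\rho$ equal to the dilaton. Using (8), we find an infinitesimal field redefinition, of order $\alpha'$ or higher, under which
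$$
\delta S=\alpha'^n\int\Big(\sum_jjL^{(j)}-\tfrac13H^2\Delta_n\Big)+O(\alpha'^{n+1}).\tag{12}
$$
We keep only its part that commutes with $B\to-B$. Its second variation is $O(\alpha'^{n+1})$. Exponentiating it with parameter $-1/i$ therefore multiplies $L^{(j)}$ by $1-j/i$ and adds terms with more than $m$ factors.

The new action again satisfies (T). Doing this for $i=1,\dots,m$ removes all dilaton terms with $m$ factors. We then increase $m$, and after finitely many steps
$$
L_n\in\mathcal N_0.\tag{13}
$$
Once (13) holds, $L_n'=0$, and (11) with (I) also gives
$$
\Delta=O(\alpha')\times(\text{full equations of motion})+O(\alpha'^{n+1}).\tag{14}
$$

## 3 Couplings with one curvature

### 3.1 Contractions of $H$

A *diagram* is a contraction of $H$'s, possibly with free legs, taken modulo $J=0$. We need three facts about diagrams. They belong to Vogel's theory [17], and we include the short proofs.

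Let $H_c$ and $R_{ab}$ denote the matrices $H_{cde}$ and $R_{abde}$, and let a dot denote their action on all indices of a tensor. Since $(H_c\cdot H)_{abd}=J_{cabd}$, every diagram $Y$ satisfies $H_c\cdot Y=0$.

(i) *A diagram with one leg vanishes.* Write it as $H_{abc}Y^{bc}$. This equals the trace $(H_c\cdot Y)_a{}^c=0$.

(ii) *Opening an edge of a connected closed diagram $\Gamma$ gives a symmetric tensor $\Gamma^{ab}$ that does not depend on the edge.* Write $\Gamma=H_{abc}Y^{abc}$. The trace $(H_c\cdot Y)_{ab}{}^c=0$ reads $H_{fac}Y^f{}_b{}^c=H_{bfc}Y_a{}^{fc}$. Thus the openings of any two edges at a vertex are transposes of each other. There are three such edges, so all three openings are equal and symmetric. Connectedness does the rest.

Averaging over the three edges gives $\Gamma^{ab}=H^a{}_{cd}Y^{bcd}$ with $Y$ totally antisymmetric.

(iii) *The diagram $\Gamma_1^{ab}\Gamma_{2\,ab}$ equals a combination of connected diagrams with a double edge.* For antisymmetric $Y$, invariance says that $H_{abf}Y^f{}_{cd}$ obeys the first Bianchi identity. It is therefore symmetric under exchange of the pairs $ab$ and $cd$. Using this once gives
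$$
\Gamma_1^{ab}\Gamma_{2\,ab}=K^{ab}\,Y_{2\,acd}\,Y_{1\,b}{}^{cd}.
$$

### 3.2 Relations among the linear couplings

Consider a monomial of $\mathcal N_1$ with exactly one curvature factor. Suppose this factor is $\nabla^kW$ or $\nabla^{k+1}H$ with $k\ge1$, and integrate its outer derivative by parts. On the $H$ that carries the same index, it gives $\hat\nabla^aH_{abc}$, which vanishes by (8). On any other $H$, it gives a term in $\mathcal N_2$.

A monomial with one $\nabla H$ and otherwise only $H$'s is odd in $H$, and does not occur. The remaining linear couplings are the scalars $\Gamma_e$, obtained from a closed graph $\Gamma$ by replacing the tensor $h$ at a simple edge $e$ by $W$.

It is convenient to allow multiple edges too. Let $\pi$ replace every Ricci tensor by $K_{ab}/4$. Then $\pi\Gamma_e=\Gamma_e$ for a simple edge, and $\pi\Gamma_e=0$ for a multiple edge. For a tensor $X$, write $X\approx0$ if, for every contraction $Y$ of $H$'s and metrics with matching legs, the scalar $\pi(YX)$ lies in $\mathcal N_2$ up to total derivatives and (8).

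The two basic relations are
$$
(R_{ab}\cdot H)_{cde}\approx0,\qquad(H_c\cdot W)_{abde}\approx0.\tag{15}
$$

For the second, move the action of $H_c$ onto $Y$, where it produces $J$. By (7), the result is quadratic in $W$.

For the first, use $R_{ab}\cdot H=[\nabla_a,\nabla_b]H$. If $Y$ takes no trace of this tensor, the term has two derivatives on one $H$ and was removed above. The double trace vanishes identically. For a single trace, we have
$$
\nabla_a\hat\nabla^bH_{bde}-\hat\nabla^b\nabla_aH_{bde}=\pi\,(R_{ab}\cdot H)^b{}_{de}-E_{af}H^f{}_{de}.
$$
The first term on the left vanishes by (8). The second, contracted with $Y$ and integrated by parts, lies in $\mathcal N_2$. This proves (15).

Now define
$$
\Sigma_{abcde}=W_{abcf}H^f{}_{de}-H_{ab}{}^fW_{fcde},\qquad Z_{abc|de}=J_{abcf}H^f{}_{de}.
$$
Contracting $\Sigma$ gives the difference $\Gamma_e-\Gamma_{e'}$ for adjacent edges. The $h$ terms cancel in $\Sigma$, so $W$ can be replaced there by $R$. Direct expansion then gives
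$$
\begin{aligned}
\Sigma_{abcde}&=(H_c\cdot R)_{abde}+(R_{ab}\cdot H)_{cde}+(R_{de}\cdot H)_{abc},\\
3\Sigma_{[abc]de}&=(R_{de}\cdot H)_{abc},\\
(H_c\cdot h)_{abde}&=Z_{abc|de}+Z_{cde|ab}.
\end{aligned}\tag{16}
$$
By (15), the first and third lines imply $4\Sigma_{abcde}\approx Z_{abc|de}+Z_{cde|ab}$. The second line then implies
$$
3Z_{abc|de}+Z_{cde|ab}+Z_{ade|bc}+Z_{bde|ca}\approx0.\tag{17}
$$

Up to sign, $Z$ has ten index arrangements, labelled by its last pair. Fix their signs by using even permutations of the five indices. Then (17) couples each pair to the three pairs disjoint from it, so its matrix is $3$ plus the adjacency matrix of the Petersen graph. The eigenvalues are $6$, $4$ and $1$. The matrix is invertible, and hence
$$
Z\approx0,\qquad\Sigma\approx0.\tag{18}
$$

The second relation lets $W$ slide from a simple edge to any adjacent edge. The class of $\pi\Gamma_e$ therefore depends only on the component containing $e$, which we call *marked*. It vanishes if this component has a multiple edge.

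The first relation shows that $J$ contracted with any number of $H$'s is removable. In particular, the class of $\pi\Gamma_e$ respects the Jacobi identity. In the marked component, one slides $W$ to the central edge of that identity, where the three terms sum to $-J/4$. In any other component, the identity produces $JW$, which is quadratic in the curvature.

We have thus obtained a linear map $\lambda$ from marked diagrams onto the linear couplings, modulo $\mathcal N_2$ and (8). It kills marked components with a double edge. By (18), the pure-$H$ part of $L_n$ also matters only as a diagram, and $W$ can be exchanged for the symmetric part of $\mathcal R$.

### 3.3 The T-duality constraint

Suppose the lower orders have the form (5). By (13) and section 3.2, $L_n$ is the sum of a pure-$H$ part $V_n$, linear couplings $\Gamma_e$ whose marked diagrams add up to some $T_n$, and terms in $\mathcal N_2$.

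Take a group manifold with $\mathcal R=0$, times a line carrying a linear dilaton. We keep the structure constants generic: the fields are formal power series in the coordinates, with coefficients in $\mathbb R[H]/(J)$, in large dimension. All our identities are polynomial and remain valid over this ring. Equalities between contractions obtained in this way are equalities of diagrams.

On this background the terms in $\mathcal N_2$ have no first variation. Tensors made from $H$ are parallel and orthogonal to $\nabla\Phi$. Hence the $B$ equation holds, and terms with derivatives of $\delta G$ drop out. The dilaton equation is solved by $4(\nabla\Phi)^2=\frac16H^2+\sum_k\alpha'^kV_k$.

It remains to vary the metric at fixed measure. A connected diagram with $v$ vertices has $3v/2$ edges, and each carries an inverse metric. The non-derivative part of $\delta W$ is
$$
\delta W_{abcd}=\tfrac12\big(\delta G_a{}^fR_{fbcd}+\delta G_b{}^fR_{afcd}\big)+\tfrac14H_{ab}{}^eH_{cd}{}^f\delta G_{ef}.
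$$
Using $R=h/4$ and (ii), we obtain
$$
\delta\Gamma=-\tfrac{3v}2\,\Gamma^{ab}\delta G_{ab},\qquad\delta\Gamma_e=\tfrac12\,\Gamma^{ab}\delta G_{ab}.\tag{19}
$$
The coefficient in (4) is chosen so that these cancel. The lower orders therefore leave the metric equation satisfied. At order $\alpha'^n$ the variation is $\alpha'^nt^{ab}\delta G_{ab}$, where
$$
t^{ab}=\tfrac12\,(T_n-V_n^\sharp)^{ab}.\tag{20}
$$
Here $V^\sharp$ is the sum of all markings of $V$, weighted by $3v$, and the marked component is opened.

To constrain $t^{ab}$, we use a twist of the kind familiar from Melvin backgrounds [18]. Add the direction $y$, let $\xi$ be a chiral Killing vector of the group, and apply the local diffeomorphism generated by $y\xi$. We work to first order in $\xi$. For the appropriate chirality, $d\xi=\pm\iota_\xi H$ gives, after a $B$ gauge transformation,
$$
A_a=C_a=\xi_a,\qquad\sigma=0.
$$

This configuration is gauge equivalent to the untwisted one. Its $B$ equation and the $ay$ component of its metric equation therefore still hold. But varying $A$ also changes $G_{ab}$, by $2A_{(a}\delta A_{b)}$. With $A_\pm=(A\pm C)/2$, we find
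$$
\frac{\delta S}{\delta A_{-a}}=2\alpha'^n\,t^{ab}\xi_b+O(\alpha'^{n+1}).\tag{21}
$$

Now pass to the variables of (T). All the equations of motion are satisfied up to $O(\alpha'^n)$, so (21) keeps its form. By (14), $\tilde\sigma=O(\alpha'^{n+1})$. At $\tilde\sigma=0$ the Buscher symmetry forbids mixing between $\tilde A_+$ and $\tilde A_-$. The left side of (21) is therefore $\mathcal O\tilde A_-$, where $\mathcal O$ is a local operator acting on the field strength $d\tilde A_-$.

Since $A_-=0$, the field $\tilde A_-$ comes entirely from the redefinition, which acts on $d\xi$. Thus $\tilde A_{-a}=\mu_{ab}\xi^b$, where $\mu$ is a series of two-leg diagrams whose input leg ends on an $H$. For the same reason, $\mathcal O$ acts on these invariant one-forms as a series of two-leg diagrams whose input leg ends on an $H$. By (i), the two legs always belong to the same component. Equation (21) becomes
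$$
2\alpha'^nt=\mathcal O\mu+O(\alpha'^{n+1}).\tag{22}
$$

Close the two legs and use (ii) and (iii). We conclude that $T_n-V_n^\sharp$ is a combination of diagrams whose marked component has at least four vertices and a double edge. This has two consequences.

First, $T_n$ has no marked component $H^2$, since that graph has no simple edge. So $V_n^\sharp$ has none either, and $V_n$ has no factor $H^2$. Every other connected trivalent graph has a simple edge, so (4) is defined.

Second, $\lambda(T_n)=\lambda(V_n^\sharp)$. A redefinition at order $\alpha'^n$ therefore brings $L_n$ to the form (5), for any choice of the edges in (4).

This completes the induction and proves Result A. By (19), every group manifold solves the metric and $B$ equations of the new scheme without correction. Here this follows from T-duality alone.

## 4 Couplings without curvature

On a simple factor with $\mathcal R=0$, the matrix $K$ has the eigenvalue $4h_i/(\alpha'k_i)$. Thus $U=2\delta c/(3\alpha')$ equals
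$$
U=\tfrac16\,\mathrm{tr}\frac{K}{1+\alpha'K/4}\quad\text{(bosonic)},\qquad U=\tfrac16H^2\quad\text{(type II)}.\tag{23}
$$
Write $U=\frac16H^2+\sum_n\alpha'^nU_n$ and $\nu_n=V_n-U_n$.

Rescaling the metric of a simple factor by $s$, at fixed $H$, turns its leading Lagrangian into
$$
\mathrm{tr}K\Big(\frac1{4s}-\frac1{12s^3}\Big)=\mathrm{tr}K\Big(\frac16-\frac14(s-1)^2+\cdots\Big).\tag{24}
$$
The extremum is nondegenerate, so the bi-invariant solution is unique in perturbation theory. In the scheme (5) it is $s=1$. The dilaton equation and (W) then say that $\sum_n\alpha'^n\nu_n=0$ whenever $U=0$.

Suppose $\nu_k$ vanishes on all semisimple Lie algebras for $k<n$. Any product with $H^2=0$ can be deformed to one with $U=0$, by adjusting one level as a series in $\alpha'$. Hence $\nu_n$ vanishes on all products with $H^2=0$.

For an arbitrary product, add $M$ copies of $SU(2)$, each with eigenvalue $-H^2/(3M)$ of $K$. This cancels $H^2$ and changes every other connected diagram by $O(1/M)$. Since $\nu_n$ has no factor $H^2$, the limit $M\to\infty$ shows that it vanishes on the original product. This proves (6).

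For $n\le10$ we use a result of Kneissler [19]: the weight systems of $so_N$ and $gl_N$ separate connected diagrams with legs up to degree $12$. The degree is half the number of vertices and legs.

Opening a connected closed diagram with $2n+2$ vertices gives a diagram of degree $n+2$. On a simple Lie algebra, $\Gamma^{ab}=\Gamma\,G^{ab}/d$, where $d$ is the dimension. So a basis of the connected closed diagrams with at most $22$ vertices gives linearly independent functions on simple Lie algebras. These functions are additive under products, and hence algebraically independent on semisimple ones. It follows that $\nu_n$ vanishes as a diagram for $n\le10$, and (18) removes it. This proves Result B.

Applying (4) to $\mathrm{tr}K^{n+1}$, the bosonic couplings are
$$
L_n=\Big(-\frac14\Big)^n\Big[\frac16\,\mathrm{tr}K^{n+1}+(n+1)\,\mathcal R^{abcd}H_{ab}{}^e(K^{n-1})_{ef}H_{cd}{}^f\Big]+\nu_n+\nu_n^{\mathcal R}+Q_n.\tag{25}
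$$
Leaving aside the $\nu_n$, the Lagrangian sums to
$$
L=\mathcal R+4(\nabla\Phi)^2+\frac16\,\mathrm{tr}\frac{K}{1+\alpha'K/4}-\frac{\alpha'}4\,\mathcal R^{abcd}H_{ab}{}^e\Big[\frac{2+\alpha'K/4}{(1+\alpha'K/4)^2}\Big]_{ef}H_{cd}{}^f+\sum_n\alpha'^nQ_n.\tag{26}
$$
In type II theory the corresponding statement is $L_n=\nu_n+\nu_n^{\mathcal R}+Q_n$. In particular, the structures $H^{2n+2}$ and $H^{2n}\mathcal R$ are absent for $1\le n\le10$.

The linear term in (25) has a double edge. By section 3.2, it can be dropped at the highest order that one retains. At order $\alpha'^2$ this accounts for the absence of $H^4\mathcal R$ in [8].

### 4.1 $H^6$ couplings

Published actions use other first-order schemes, in which $s=1$ is not a solution. On a simple factor they give
$$
L_1=\mathrm{tr}K^2\big(-\tfrac1{24}+\kappa\,(s-1)+\cdots\big)
$$
for some constant $\kappa$. Extremizing together with (24) adds $\kappa^2\alpha'^2\,\mathrm{tr}K^3$ to the Lagrangian. These actions are additive over simple factors, so the extremum must equal (23). Therefore
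$$
V_2=\big(\tfrac1{96}-\kappa^2\big)\,\mathrm{tr}K^3.\tag{27}
$$

The six-derivative action of [8] accompanies the Metsaev–Tseytlin action, for which
$$
L_1=\tfrac14\,\mathrm{tr}K^2\Big(\frac1{16s^2}-\frac1{8s^4}-\frac5{48s^6}\Big).
$$
This gives $\kappa=1/4$ and $V_2=-\frac5{96}\mathrm{tr}K^3$. The $H^6$ term of [8] reduces to $\mathrm{tr}K^3$ with coefficient $-\frac56\cdot\frac1{16}$, in agreement.

In our normalization, the first-order action of [9] is $\frac14(\mathcal R^2-h\cdot\mathcal R-\frac13H\cdot H^3)$, where $H^3_{abc}=\frac12K_a{}^dH_{dbc}$ on a Lie algebra. This gives $\kappa=1/8$ and $V_2=-\frac1{192}\mathrm{tr}K^3$. The $H^6$ term of [9] is $-\frac13\cdot\frac1{16}H^3\cdot H^3$, which has the same value.

## 5 Discussion

We have shown that the torsional form found in [8] at two orders exists at every order, including the orders with zeta values where the full action is unknown. T-duality removes the dilaton and the Ricci curvature, and it fixes the couplings with one curvature in terms of those with none. The WZW central charge supplies the latter. Derivatives of $\mathcal R$ must be allowed in general, since the four-point amplitude at order $\alpha'^5$ has twelve derivatives.

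Two limitations remain. First, we have not proved $\nu_n=0$ for $n>10$. Simple Lie algebras do not detect all diagrams [17], so our use of (W) cannot settle this at all orders. The $\nu_n$ would vanish if (23) were established as an identity of diagrams for the effective action. Result A is not affected by this question.

Second, we have not determined the $Q_n$. At order $\alpha'^3$ in type II theory, [8] also eliminates $H^4\mathcal R^2$, and our argument does not extend that feature to higher orders. It would be interesting to know whether all type II corrections lie in $\mathcal N_3$.

We have assumed throughout that the spacetime has no boundary and that the action is even in $B$. The heterotic theory therefore requires a separate analysis.
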